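\documentclass[10pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ac}{\mathrm{ac}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{define}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf On the similarity of Schr\"odinger operators with complex
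potentials to real Sturm--Liouville operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study Schr\"odinger operators with a locally integrable complex potential
on an arbitrary interval which are similar to a self-adjoint operator.
The spectrum may be of any type.
If it is bounded from below, we prove that every metric operator has a
triangular factorization, and that the triangular factor carries the operator
to a real Sturm--Liouville operator with a Muckenhoupt weight.
Thus the equivalent Hermitian Hamiltonian can be taken local.
On the half-line with a complex Robin condition, and without semiboundedness,
we construct a transformation equal to the identity plus a Volterra operator
with continuous kernel, which leads to a Schr\"odinger operator with a smooth
real potential.
Examples show that the Volterra part need not be compact and that the half-line
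cannot be replaced by the line.
In two dimensions locality fails: we give a Schr\"odinger operator on the
sphere which is similar to a self-adjoint operator, but to no smooth real
Schr\"odinger operator on any closed manifold.
\bigskip\\
{\bf Mathematics Subject Classification (2020)}:\\
Primary: 34L40, 47A68, 47B28. Secondary: 34A55, 34B24, 58J53, 81Q12.
\end{abstract}

%======================================================================
\section{Introduction}
%======================================================================

Let $V$ be a locally integrable complex function on an interval $(a,b)$,
bounded or not, and let $H$ be a realization of
\begin{equation}\label{tau}
  \tau\psi:=-\psi''+V\psi
\end{equation}
in $\Hs:=L^2(a,b)$ with separated, possibly non-Hermitian, boundary conditions.
Suppose that
\begin{equation}\label{sim}
  h:=\Omega H\Omega^{-1}
\end{equation}
is self-adjoint for some bounded operator $\Omega$ with bounded inverse.
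Then $H$ is self-adjoint for the inner product defined by the
metric $\Theta=\Omega^*\Omega$, and it is an admissible Hamiltonian
in quasi-Hermitian quantum mechanics \cite{Dieudonne,SGH}.
We ask what $\Omega$ and $h$ look like when nothing more is assumed about $V$.

For the Laplacian on a bounded interval with complex Robin conditions,
and for its bounded perturbations, this question was studied by
Krej\v ci\v r\'ik, Siegl and \v Zelezn\'y \cite{KSZ}.
They proved that $\Omega$ can be chosen as the identity plus a Hilbert--Schmidt
operator. For the $\mathcal{PT}$-symmetric model of \cite{KBZ} they computed
an operator $h$, a non-local rank-one perturbation of the Neumann Laplacian.
Their proofs depend on the growing gaps between the eigenvalues.
They proposed oscillator-type and Hill operators as the next cases,
and posed the structure of $\Omega$ for continuous spectrum and in higher
dimensions as an open problem.

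Behind this problem lies a basic question of the physical theory.
The equivalent Hermitian Hamiltonians computed in the literature are as a rule
non-local, see the review \cite{Mostafazadeh}, and so are the metrics
\cite{Jones,Znojil}.
Does a local non-Hermitian Hamiltonian describe anything that a local
Hermitian one cannot?
In special situations a local counterpart is known to exist.
For small short-range potentials the wave operators conjugate $H$ to the free
operator \cite{Kato,Stepin}. On a bounded interval, inverse spectral theory
attaches a real potential to a simple real spectrum with the right asymptotics.
Both arguments need detailed knowledge of the spectrum.

We answer the question in one dimension without such knowledge.
Our first result, Theorem~\ref{thm.main}, concerns any interval and any $H$
with spectrum bounded from below.
It says that \emph{every} metric can be written as $\Omega^*\Omega$ with
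$\Omega$ triangular, and that for this factor
\begin{equation}\label{h.intro}
  h=-w^{-1/2}\,\frac{\dd}{\dd x}\,w\,\frac{\dd}{\dd x}\,w^{-1/2}+\lambda_0
\end{equation}
with a positive weight $w$ and a real constant $\lambda_0$.
Our second result, Theorem~\ref{thm.half}, concerns the half-line with a
complex Robin condition and needs no lower bound on the spectrum.
It says that, if $H$ has a metric at all, then it has one for which
\begin{equation}\label{Omega.intro}
  (\Omega f)(x)=f(x)+\int_x^\infty K(x,y)f(y)\,\dd y,
  \qquad h=-\frac{\dd^2}{\dd x^2}+W,
\end{equation}
with $K$ continuous and $W$ real and smooth.
So the structure theorem of \cite{KSZ} survives, locally in space,
for every type of spectrum. We show that it does not survive globally,
nor even locally on the whole line.
Finally, Theorem~\ref{thm.sphere} shows that in two dimensions a
quasi-Hermitian Schr\"odinger operator may have no real counterpart.

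The starting point is an observation about matrices, familiar from the
QR algorithm and the Toda lattice \cite{Symes}.
If $H$ is tridiagonal and $\Theta=\Omega^*\Omega$ is the Cholesky
factorization, then $h$ is both Hessenberg and Hermitian, hence tridiagonal.
In the continuum the Cholesky factorization need not exist.
It does exist for Hilbert--Schmidt perturbations of the identity \cite{GK2},
but Larson \cite{Larson} showed that it can fail for small compact ones.
The closest earlier work is that of Bessonov \cite{Bessonov}.
He proved that an even sampling measure for a Paley--Wiener space is the
spectral measure of a diagonal canonical system with a Muckenhoupt weight,
and deduced that positive invertible Wiener--Hopf operators with real symbols
have a triangular factorization.
The role of the Muckenhoupt class is his discovery, and his theorem is close to
the case of Theorem~\ref{thm.main} in which one endpoint is regular.
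With two singular endpoints no such sampling measure is available.
We argue instead with the resolvent, in the spirit of the triangular models of
Liv\v sic and Brodski\u\i\ \cite{Brodskii}.
For Theorem~\ref{thm.half} we combine Krein's directing functionals
\cite{Krein} and the Gelfand--Levitan equation \cite{GL} with a
new step, which reweights the spectral measure so that its singularities
become invisible at finite distance.

Section~\ref{sec.prel} fixes the setting and lists the known facts that we use.
Section~\ref{sec.general} treats arbitrary intervals and
Section~\ref{sec.half} the half-line.
Section~\ref{sec.examples} contains explicit formulae, among them the local
form of the model of \cite{KBZ,KSZ}, and the counterexamples in one dimension.
Section~\ref{sec.sphere} deals with the sphere, and
Section~\ref{sec.end} describes what remains open.

%======================================================================
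\section{Preliminaries}\label{sec.prel}
%======================================================================

\subsection{The operator $H$}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner
product of $\Hs$; inner products are linear in the second entry.
Let $\mathcal D$ consist of those $\psi\in\Hs$ for which $\psi,\psi'$ are
locally absolutely continuous and $\tau\psi\in\Hs$.
Throughout, $H$ is a closed, densely defined restriction of $\tau$ to a subspace
of $\mathcal D$ whose boundary conditions are \emph{separated}:
if $\psi\in\mathcal D$ coincides near $a$ with an element of $\Dom(H)$, and
near $b$ with a possibly different one, then $\psi\in\Dom(H)$.
This covers the usual m-sectorial realizations, with Dirichlet or complex Robin
conditions at regular endpoints.

The letter $J$ denotes an open interval with compact closure in $(a,b)$,
and $|J|$ is its length.
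Let $G(\cdot,s)$ be the solution of $\tau\psi=0$ with $\psi(s)=0$ and
$\psi'(s)=1$. For $J=(x,y)$ define a Volterra operator on $L^2(J)$ by
\begin{equation}\label{volterra}
  (\mathcal T_Jf)(t):=\int_t^yG(t,s)f(s)\,\dd s .
\end{equation}
It solves $\tau\psi=f$ with zero Cauchy data at $y$.
It is quasinilpotent and $\tr\mathcal T_J^2=0$.
The quotient $G(t,s)/(t-s)$ is continuous and equals $1$ on the diagonal.
Hence for every compact $J_0\subset(a,b)$ there is $C$ such that
\begin{equation}\label{T.size}
  C^{-1}|J|^4\le\|\mathcal T_J\|_{\HS}^2\le C|J|^4,\qquad J\subset J_0 .
\end{equation}

\subsection{Metric operators and triangular factors}

\begin{define}
A \emph{metric} for $H$ is an operator $\Theta$ such that
$\theta_-I\le\Theta\le\theta_+I$ with $0<\theta_-\le\theta_+<\infty$
and $H$ is self-adjoint for the inner product
$(f,g):=\langle f,\Theta g\rangle$.
\end{define}

We denote the corresponding norm by $\|\cdot\|_\Theta$.
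The operator \eqref{sim} is self-adjoint precisely when $\Omega^*\Omega$ is a
metric. Let $\Hs_x$ be the subspace of functions vanishing on $(x,b)$.

\begin{define}
A bounded operator $\Omega$ with bounded inverse is \emph{triangular} if
$\Omega\Hs_x=\Hs_x$ for all $x\in(a,b)$.
\end{define}

A triangular unitary operator commutes with all the multiplications by
$\one_{(a,x)}$, so it is itself a multiplication.
Hence a triangular $\Omega$ is determined by $\Omega^*\Omega$ up to
multiplication by a unimodular function.

Given a metric, let $Q_x$ be the $(\cdot,\cdot)$-orthogonal projection onto
$\Hs_x$. The family $Q_x$ increases from $0$ to $I$ and is strongly continuous,
so it defines a projection-valued measure without atoms.
For $J=(x,y)$ put $Q_J:=Q_y-Q_x$.
The space $\Ran Q_J$ is isometric to the quotient $\Hs_y/\Hs_x$.
Therefore the restriction map $\pi_J\colon\Ran Q_J\to L^2(J)$ is bijective and
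\begin{equation}\label{pi}
  \theta_-\|\pi_Jf\|^2\le\|f\|_\Theta^2\le\theta_+\|\pi_Jf\|^2 .
\end{equation}
Moreover, $\pi_JQ_Jf=f|_J$ for $f\in\Hs_y$. We set
$T_J:=\pi_J^{-1}\mathcal T_J\pi_J$, extended by zero on $\ker Q_J$.

\begin{lemma}\label{lem.green}
Let $H$ have a metric and a bounded inverse $R$.
Then there are solutions $u,v$ of $\tau\psi=0$, square integrable near $a$
and near $b$ respectively, such that $u'v-uv'=1$ and, for every $y$ and every
$f\in\Hs_y$,
\begin{equation}\label{green}
  (Rf)(t)=v(t)\int_a^yu(s)f(s)\,\dd s+\int_t^bG(t,s)f(s)\,\dd s .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal S_a$ and $\mathcal S_b$ be the spaces of solutions that coincide
with an element of $\Dom(H)$ near $a$ and near $b$, respectively.
They intersect trivially, since $H$ is injective and its conditions are
separated. For compactly supported $f$, the function
$Rf-\int_t^bG(t,s)f(s)\,\dd s$ belongs to $\mathcal S_b$, and to the left of
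the support $Rf$ agrees with an element of $\mathcal S_a$.
As $f$ varies, $\int_a^bG(\cdot,s)f(s)\,\dd s$ runs through all solutions.
So $\mathcal S_a\oplus\mathcal S_b$ is the whole solution space.

If $\mathcal S_b=\{0\}$, then $R$ leaves every $\Hs_x$ invariant.
Being self-adjoint for $(\cdot,\cdot)$, it commutes with $Q_x$, and
$RQ_J=T_J$ is self-adjoint, quasinilpotent and non-zero, which is impossible.
The case $\mathcal S_a=\{0\}$ is excluded by reflecting the interval.
Hence $\mathcal S_a=\C u$ and $\mathcal S_b=\C v$, and we can normalize the
Wronskian. Then $G(t,s)=u(t)v(s)-v(t)u(s)$, and the two properties of $Rf$
above give \eqref{green} for compactly supported $f$.
The general case follows by continuity.
\end{proof}

\subsection{Known facts}

We denote by $s_n(A)$ the singular values of a compact operator $A$, and by
$\lambda_n(A)$ its eigenvalues in order of decreasing modulus.

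\begin{proposition}\label{prop.known}
\noindent
\begin{enumerate}
\item[\emph{(i)}]
\emph{(Ky Fan and Weyl \cite[Ch.~II]{GK1}.)}
If $n^2s_n(A)\to L$ and $n^2s_n(A-B)\to0$, then $n^2s_n(B)\to L$.
Moreover, $\prod_{j\le n}|\lambda_j(A)|\le\prod_{j\le n}s_j(A)$ for all $n$.
\item[\emph{(ii)}]
\emph{(\cite{AtkinsonMingarelli}, \cite[Ch.~4]{Zettl}.)}
Let $w,\varrho\in L^1(J)$ be positive almost everywhere.
The $n$th eigenvalue of $-(f'/\varrho)'=\lambda wf$ with separated
self-adjoint boundary conditions is asymptotic to
$\pi^2n^2\big(\int_J\sqrt{w\varrho}\big)^{-2}$.
\item[\emph{(iii)}]
\emph{(\cite[Sec.~1.2]{Marchenko}.)}
Let $V\in L^1_{\rm loc}[0,\infty)$ and $c\in\C$.
The solution of $\tau\varphi=\lambda\varphi$ with $\varphi(0)=1$ and
$\varphi'(0)=-c$ has the form
\[
  \varphi(x,\lambda)=\cos\sqrt\lambda x+\int_0^xA(x,y)\cos\sqrt\lambda y\,\dd y,
\]
where $A$ is continuous for $0\le y\le x$ and independent of $\lambda$.
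\item[\emph{(iv)}]
\emph{(\cite{GL}, \cite[Ch.~2]{Levitan}.)}
Let $\Phi\in C^\infty(\R)$ be real and even, and put
$\Gamma(x,y):=\frac12[\Phi(x+y)+\Phi(x-y)]$.
Assume that the operator $I+\Gamma$ is positive definite on $L^2(0,\ell)$ for
every $\ell$. Then the equation
\[
  B(x,y)+\Gamma(x,y)+\int_0^xB(x,s)\Gamma(s,y)\,\dd s=0,\qquad 0\le y\le x,
\]
has a unique solution, which is real and smooth.
It is the kernel in \emph{(iii)} for the potential
$W(x)=2\frac{\dd}{\dd x}B(x,x)$ and the constant $\tilde c=\Phi(0)$.
The Volterra operator with kernel $B$ satisfies $(I+B)(I+\Gamma)(I+B)^*=I$
on each $L^2(0,\ell)$.
\end{enumerate}
\end{proposition}

%======================================================================
\section{General results}\label{sec.general}
%======================================================================

\begin{theorem}\label{thm.main}
Let $\Theta$ be any metric for $H$, and let $\lambda_0$ be a real number with
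$\lambda_0<\inf\sigma(H)$.
Then $\Theta=\Omega^*\Omega$ with a triangular $\Omega$ such that
$h=\Omega H\Omega^{-1}$ is the real Sturm--Liouville operator \eqref{h.intro}.
The weight $w$ is positive almost everywhere and satisfies the Muckenhoupt
condition
\begin{equation}\label{A2}
  \sup_{J\subset J_0}\ \frac1{|J|^2}\int_Jw\int_J\frac1w<\infty
\end{equation}
for every compact $J_0\subset(a,b)$.

More precisely, there is a function $r\ge0$ with $r'=-1/w$ such that $\Dom(h)$
consists of the functions $w^{1/2}f\in\Hs$ for which $f$ and $wf'$ are locally
absolutely continuous, $w^{-1/2}(wf')'\in\Hs$, and
\begin{equation}\label{h.bc}
  \lim_{x\to a}(wf')(x)=0,\qquad\lim_{x\to b}(f+rwf')(x)=0 .
\end{equation}
\end{theorem}

Replacing $V$ by $V-\lambda_0$, we assume that $\lambda_0=0$.
Then $R=H^{-1}$ is bounded, injective and positive for $(\cdot,\cdot)$.
In the following lemmas $C\ge1$ denotes constants that depend on a compact
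interval $J_0\subset(a,b)$ containing all the intervals in question.

With $u,v$ from Lemma~\ref{lem.green} and $J=(x,y)$, define
\[
  \xi_J:=Q_J\Theta^{-1}\big(\bar u\,\one_{(a,y')}\big),\qquad
  \eta_J:=Q_J\big(v\,\one_{(x',b)}\big),\qquad x'\le x,\quad y'\ge y .
\]
We have $(\xi_J,f)=\int_a^yu\,Q_Jf$, and $Q_J$ annihilates $\Hs_x$.
So these vectors do not depend on $x'$ and $y'$.
In particular they are additive in $J$, and
$\|\xi_J\|_\Theta^2$, $\|\eta_J\|_\Theta^2$ and $(\xi_J,\eta_J)$ are the values
on $J$ of locally finite measures without atoms.

\begin{lemma}\label{lem.blocks}
If $J'$ lies to the right of $J$, then
\begin{equation}\label{blocks}
  Q_{J'}RQ_J=\eta_{J'}(\xi_J,\cdot),\qquad
  Q_JRQ_J=\eta_J(\xi_J,\cdot)+T_J .
\end{equation}
The number $(\xi_J,\eta_J)$ is real, and the Gram determinant
\[
  D(J):=\|\xi_J\|_\Theta^2\|\eta_J\|_\Theta^2-(\xi_J,\eta_J)^2
\]
satisfies $C^{-1}|J|^4\le D(J)\le C|J|^4$.
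\end{lemma}

\begin{proof}
Let $f\in\Ran Q_J\subset\Hs_y$. By \eqref{green}, on $(x,b)$ the function $Rf$
is the sum of $(\xi_J,f)\,v$ and of $\mathcal T_J\pi_Jf$ extended by zero.
This gives \eqref{blocks}.

Let $\dagger$ denote the adjoint for $(\cdot,\cdot)$, and compute
Hilbert--Schmidt norms for the same inner product.
Since $Q_JRQ_J$ is self-adjoint,
\[
  T_J-T_J^\dagger=\xi_J(\eta_J,\cdot)-\eta_J(\xi_J,\cdot).
\]
Take the squared Hilbert--Schmidt norm of both sides and use $\tr T_J^2=0$.
We obtain
\[
  \|T_J\|_{\HS}^2
  =\Big[\|\xi_J\|_\Theta^2\|\eta_J\|_\Theta^2-|(\xi_J,\eta_J)|^2\Big]
   +2\big[\Im(\xi_J,\eta_J)\big]^2 .
\]
Both terms on the right are non-negative, and the left side is comparable to
$|J|^4$ by \eqref{T.size} and \eqref{pi}.
Thus $\Im(\xi_J,\eta_J)$ is additive in $J$ and of order $|J|^2$.
It vanishes, as one sees by subdividing $J$.
Hence $D(J)=\|T_J\|_{\HS}^2$.
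\end{proof}

The next lemma identifies $H$, in the new inner product, with a Krein string.

\begin{lemma}\label{lem.string}
The measure $M(J):=\|\xi_J\|_\Theta^2$ has full support.
There are a non-increasing function $r\colon(a,b)\to[0,\infty)$ and a unitary
operator $U$ from $(\Hs,(\cdot,\cdot))$ onto $L^2(M)$ such that
$UQ_JU^{-1}=\one_J$, $U\xi_J=\one_J$, $U\eta_J=r\one_J$, and
\begin{equation}\label{string}
  (URU^{-1}f)(t)=\int_a^br\big(\max\{s,t\}\big)f(s)\,\dd M(s)
\end{equation}
for compactly supported $f$.
\end{lemma}

\begin{proof}
If $\xi_J=0$ then $D(J)=0$, so $M$ has full support.
Let $m(J):=\|\xi_J\|_\Theta^2+\|\eta_J\|_\Theta^2$.
The Gram matrix of $\xi_J,\eta_J$ equals $\int_J\mathsf g\,\dd m$, where
$\mathsf g$ is real, positive semi-definite and of trace one.
The function $\sqrt{\det}$ is concave and homogeneous on positive semi-definite
$2\times2$ matrices, so
\[
  \int_J\sqrt{\det\mathsf g}\,\dd m\le\sqrt{D(J)}\le C|J|^2 .
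\]
By subdivision, $\det\mathsf g=0$ almost everywhere.
Thus $\mathsf g=(\alpha,\beta)^{\mathsf T}(\alpha,\beta)$ with real measurable
functions satisfying $\alpha^2+\beta^2=1$.
Consequently $\xi_J\mapsto\alpha\one_J$, $\eta_J\mapsto\beta\one_J$ extends to
an isometry $U_0$ from the closed span $\mathcal K$ of all the $\xi_J,\eta_J$
into $L^2(m)$. It is onto because $\alpha^2+\beta^2=1$, and it turns $Q_J$
into multiplication by $\one_J$.

Divide an interval $J$ into consecutive intervals $J_i$.
By \eqref{blocks} and self-adjointness,
\[
  Q_JRQ_J=\sum_iQ_{J_i}RQ_{J_i}
  +\sum_{i<j}\big[\eta_{J_j}(\xi_{J_i},\cdot)+\xi_{J_i}(\eta_{J_j},\cdot)\big].
\]
The first sum is block diagonal, with norm at most
$\max_i\big(m(J_i)+C|J_i|^2\big)$. This tends to zero with the mesh.
It follows that $\Ran(Q_JRQ_J)\subset\mathcal K$ for every $J$, and hence
$\Ran R\subset\mathcal K$. The range of $R$ is dense, so $\mathcal K=\Hs$.
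It also follows that, on compactly supported functions, $U_0RU_0^{-1}$ has the
kernel $\alpha(\min\{s,t\})\,\beta(\max\{s,t\})$.

The quadratic form of this kernel vanishes on functions supported in
$\{\alpha=0\}$. Since $R$ is positive and injective, $\alpha\ne0$ almost
everywhere. We have $\dd M=\alpha^2\dd m$. Put $U:=\alpha^{-1}U_0$ and
$r:=\beta/\alpha$. This gives \eqref{string}, with $r\in L^2_{\rm loc}(M)$.

Let $s<t$ be Lebesgue points of $r$ with respect to $M$, and let $J,J'$ be
intervals shrinking to their centres $s,t$.
The quadratic form of \eqref{string} tends to $r(s)$ on $\one_J/M(J)$, and to
$r(s)-r(t)$ on $\one_J/M(J)-\one_{J'}/M(J')$. Both limits are non-negative.
As $M$ has full support and no atoms, $r$ has a finite, non-negative,
non-increasing and right-continuous version.
\end{proof}

Let $N:=-\dd r$. We write $M_\ac=w\,\dd x$ and $N_\ac=\varrho\,\dd x$ for the
absolutely continuous parts of $M$ and $N$.
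A singular part of $M$ is exactly what would obstruct the factorization.

\begin{lemma}\label{lem.ac}
The measures $M$ and $N$ are absolutely continuous, $w\varrho>0$ almost
everywhere, and $M(J)N(J)\le C|J|^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.string},
\begin{equation}\label{variance}
  D(J)=\frac12\int_J\int_J\big(r(s)-r(t)\big)^2\,\dd M(s)\,\dd M(t).
\end{equation}
The lower bound for $D$ therefore gives $M(J)N(J)\ge C^{-1}|J|^2$.
Letting $J$ shrink to a point, we get $w\varrho\ge C^{-1}$ almost everywhere.
By the Schwarz inequality,
\begin{equation}\label{lower}
  |J|^2\le C\,M_\ac(J)\,N_\ac(J).
\end{equation}
Let $J_-$ and $J_+$ be the two neighbours of $J$ of the same length.
For $s\in J_-$ and $t\in J_+$ we have $r(s)-r(t)\ge N(J)$.
The upper bound for $D$ on the tripled interval thus gives
\begin{equation}\label{upper}
  M(J_-)M(J_+)N(J)^2\le C|J|^4 .
\end{equation}
Together, \eqref{lower} and \eqref{upper} yield
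\begin{equation}\label{concave}
  M(J_-)M(J_+)\le C\,M_\ac(J)^2\le C\,M(J)^2 .
\end{equation}

We claim that short adjacent intervals of equal length, contained in a compact
subinterval $J_1$ of the interior of $J_0$, have comparable mass.
Let $m_0,\dots,m_3$ be the masses of four consecutive intervals of equal length
in $J_0$, counted in either direction.
Suppose that $m_1\le\varepsilon m_0$ with $\varepsilon\le1/(2C^2)$, where $C$
is the constant in \eqref{concave}.
Then $m_2\le Cm_1^2/m_0\le C\varepsilon m_1$ and
$m_3\le Cm_2^2/m_1\le C^3\varepsilon^2m_1$. Hence
\[
  m_2+m_3\le m_1\le\varepsilon(m_0+m_1).
\]
So a pair of adjacent intervals with mass ratio at most $\varepsilon$ produces
another such pair, twice as long and starting at the same point.
Fix $\delta_0$ smaller than a quarter of the distance from $J_1$ to the ends
of $J_0$. Starting in $J_1$ with a length below $\delta_0$, repeat the doubling
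until the length lies in $[\delta_0,2\delta_0)$.
The masses of all subintervals of $J_0$ of such a length lie between two
positive constants. Hence $\varepsilon$ is bounded from below, which proves
the claim.

For short intervals in $J_1$ we now have $M(J)^2\le C M(J_-)M(J_+)$.
By \eqref{concave}, $M(J)\le CM_\ac(J)$, so $M$ is absolutely continuous.
By \eqref{upper} and \eqref{lower},
\[
  M(J)N(J)\le C|J|^2\le C^2M(J)N_\ac(J),
\]
so $N$ is absolutely continuous as well.
Since $J_1$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem.speed}
We have $w\varrho=1$ almost everywhere.
\end{lemma}

\begin{proof}
Fix $J=(x,y)$ and put $\ell:=\int_J\sqrt{w\varrho}$.
We use two equivalent Hilbert norms on $L^2(J)$: the standard one, and the
one transported from $\Ran Q_J$ by $\pi_J$, which we call new.

The operator $A:=\pi_JQ_JR\pi_J^{-1}$ is positive for the new norm.
By \eqref{string} it is unitarily equivalent to the inverse of
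$-w^{-1}(f'/\varrho)'$ in $L^2(J,w\,\dd x)$, with $f'/\varrho=0$ at $x$ and
$f+rf'/\varrho=0$ at $y$.
Proposition~\ref{prop.known}(ii) gives $n^2\lambda_n(A)\to\ell^2/\pi^2$.
The operator $B$ with kernel $y-\max\{s,t\}$ is positive for the standard norm.
It inverts $-\dd^2/\dd x^2$ with a Neumann condition at $x$ and a Dirichlet
condition at $y$, so $n^2\lambda_n(B)\to|J|^2/\pi^2$.

Let $(Sf)(t):=\int_t^yf$. Then $B+S^2$ has rank one, and so does
$A-\mathcal T_J$ by \eqref{blocks}.
From $(\mathcal T_Jf)''=V\mathcal T_Jf-f$ we get
\[
  \mathcal T_J+S^2=S^2V\mathcal T_J=-S\,(SVS)\,\mathcal T_J',
  \qquad\text{where }\mathcal T_J'f:=(\mathcal T_Jf)' .
\]
The operators $SVS$ and $\mathcal T_J'$ have bounded kernels. Their product is
therefore of trace class, with singular values $o(1/n)$.
Since $s_n(S)=O(1/n)$, we conclude that $n^2s_n(A-B)\to0$, for both norms.

Apply Proposition~\ref{prop.known}(i) with the new norm.
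Its first part gives $n^2s_n(B)\to\ell^2/\pi^2$.
Its second part, applied to $B$, gives $|J|\le\ell$ after taking geometric
means. With the standard norm and the roles of $A$ and $B$ exchanged, we get
$\ell\le|J|$. So $\int_J\sqrt{w\varrho}=|J|$ for every $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Lemmas~\ref{lem.ac} and~\ref{lem.speed}, $\dd M=w\,\dd x$, $r'=-1/w$, and
\eqref{A2} holds. Put $\Omega:=w^{1/2}U$.
It maps $\Hs$ onto $\Hs$ with $\|\Omega f\|=\|f\|_\Theta$, so
$\Omega^*\Omega=\Theta$.
It is triangular because $\Omega Q_x=\one_{(a,x)}\Omega$.

By the definition of $\xi_J$ and $\eta_J$, the function $w$ is integrable near
$a$ and $r^2w$ is integrable near $b$.
Hence \eqref{string} extends to every $g\in L^2(M)$, and $f:=URU^{-1}g$ is
given by
\[
  f(x)=r(x)\int_a^xgw+\int_x^brgw .
\]
Thus $wf'=-\int_a^xgw$ and $f+rwf'=\int_x^brgw$.
So $-(wf')'=wg$ and \eqref{h.bc} holds.
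Conversely, the solutions of $(wf')'=0$ are the combinations of $1$ and $r$,
and only zero satisfies \eqref{h.bc}. This identifies $h$ and its domain.
\end{proof}

The theory of real Sturm--Liouville operators now applies to $H$.
For example, Kac's theorem \cite{Kac} shows that, in the new inner product,
$H$ has multiplicity at most two and simple singular spectrum.
For Hill operators, where a metric exists under the conditions studied
in \cite{GT}, the periodicity can be retained.

\begin{corollary}
Let $(a,b)=\R$. Suppose that $H$ commutes with the translation by $1$, has a
metric, and has spectrum bounded from below.
Then $H$ is carried by a triangular transformation to an operator
\eqref{h.intro} that commutes with the same translation.
\end{corollary}

\begin{proof}
The translates of a metric are metrics with the same bounds.
A weak cluster point of their Ces\`aro means is a translation-invariant metric,
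and we use it in Theorem~\ref{thm.main}.
The spaces $\mathcal S_a$ and $\mathcal S_b$ are translation invariant, so
$u(x+1)=\gamma u(x)$ and $v(x+1)=\gamma^{-1}v(x)$ for some $\gamma\neq0$.
Hence $\xi_{J+1}$ and $\eta_{J+1}$ are the translates of $\bar\gamma\xi_J$ and
$\gamma^{-1}\eta_J$.
It follows that $w(x+1)=|\gamma|^2w(x)$ and that $rw$ is periodic.
The kernel $w(s)^{1/2}\,r(\max\{s,t\})\,w(t)^{1/2}$ of $(h-\lambda_0)^{-1}$ is
therefore invariant.
\end{proof}

%======================================================================
\section{Operators on the half-line}\label{sec.half}
%======================================================================

In this section $(a,b)=(0,\infty)$, $V\in L^1_{\rm loc}[0,\infty)$, and the
condition at the origin is
\begin{equation}\label{robin}
  \psi'(0)+c\,\psi(0)=0,\qquad c\in\C .
\end{equation}
The spectrum need not be bounded from below.

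\begin{theorem}\label{thm.half}
If $H$ is similar to a self-adjoint operator, then there is a triangular
transformation
\[
  (\Omega f)(x)=f(x)+\int_x^\infty K(x,y)f(y)\,\dd y
  \qquad(f\text{ of bounded support}),
\]
with $K$ continuous for $0\le x\le y$, such that $h=\Omega H\Omega^{-1}$ is a
self-adjoint realization of $-\dd^2/\dd x^2+W$ with a real potential
$W\in C^\infty[0,\infty)$ and a real Robin condition at the origin.
In particular, the compressions of $\Omega-I$ and $\Omega^*\Omega-I$ to every
$L^2(0,\ell)$ are Hilbert--Schmidt.
\end{theorem}

Let $L^2_c$ be the space of functions in $\Hs$ that vanish for large $x$.
With the notation of Proposition~\ref{prop.known}(iii), the \emph{transform}
of $f\in L^2_c$ is the entire function
\[
  F(\lambda):=\int_0^\infty f(x)\varphi(x,\lambda)\,\dd x
  =\int_0^\infty(\mathcal Af)(x)\cos\sqrt\lambda x\,\dd x,
\]
where $(\mathcal Af)(x):=f(x)+\int_x^\infty A(y,x)f(y)\,\dd y$.
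On each $L^2(0,\ell)$ the operator $\mathcal A$ is invertible and
$\mathcal A-I$ is compact. In particular, $F$ determines $f$.
Green's formula shows that the solution of $(\tau-\lambda)\psi=f$ which
vanishes for large $x$ satisfies $\psi'(0)+c\psi(0)=F(\lambda)$.
Hence
\begin{equation}\label{directing}
  F(\lambda)=0\quad\Longrightarrow\quad\psi\in\Dom(H).
\end{equation}

Fix a metric $\Theta_0$, with bounds $\theta_\pm$, and let $E$ be the spectral
measure of $H$ for the corresponding inner product.
The first lemma is an instance of Krein's method \cite{Krein}.

\begin{lemma}\label{lem.mu}
There is a locally finite positive measure $\mu$ on $\R$ such that
$\|E(\Delta)f\|_{\Theta_0}^2=\int_\Delta|F|^2\,\dd\mu$ for all $f\in L^2_c$ and
all Borel sets $\Delta$. In particular,
\begin{equation}\label{frame}
  \theta_-\|f\|^2\le\int_\R|F|^2\,\dd\mu\le\theta_+\|f\|^2 .
\end{equation}
\end{lemma}

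\begin{proof}
Let $f_1,f_2\in L^2_c$ have transforms $F_1,F_2$. By \eqref{directing},
\[
  F_2(\lambda)f_1-F_1(\lambda)f_2=(H-\lambda)\psi_\lambda,
\]
where $\psi_\lambda$ and $H\psi_\lambda$ are entire functions of $\lambda$ with
values in $\Hs$.
Let $\Delta$ be bounded. Apply $H^nE(\Delta)$ to the $n$th Taylor coefficient
of this identity and sum over $n$.
The right side telescopes to zero, so
$F_2(H)E(\Delta)f_1=F_1(H)E(\Delta)f_2$.
The measures $\mu_f(\Delta):=\|E(\Delta)f\|_{\Theta_0}^2$ therefore satisfy
$|F_2|^2\mu_{f_1}=|F_1|^2\mu_{f_2}$.
The open sets $\{F\neq0\}$ cover $\R$, and $\mu:=|F|^{-2}\mu_f$ is consistently
defined on them and has the required property.
\end{proof}

Let $\nu$ be the image of the restriction of $\mu$ to $[0,\infty)$ under
$\lambda\mapsto k=\sqrt\lambda$.
At high energy $\nu$ is comparable to Lebesgue measure on every fixed scale,
with constants that do not depend on the scale.

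\begin{lemma}\label{lem.density}
We have $\int_{\lambda<0}e^{\ell\sqrt{|\lambda|}}\,\dd\mu<\infty$ for every
$\ell$. Moreover, there are constants $m_1,m_2>0$ such that for every $\delta>0$
there is $k(\delta)$ with
\[
  m_1\delta\le\nu\big([k,k+\delta)\big)\le m_2\delta,\qquad k\ge k(\delta).
\]
\end{lemma}

\begin{proof}
If $\mathcal Af=\one_{(\ell,\ell+1)}$, then
$F(\lambda)\ge\cosh(\ell\sqrt{|\lambda|})$ for $\lambda<0$.
So the first claim follows from \eqref{frame}.

Fix a real even $\vartheta\in C_c^\infty(\R)$ whose Fourier transform
$\hat\vartheta(k)=\int\vartheta(x)\cos kx\,\dd x$ is non-negative and at least
$1$ on $[-1,1]$.
For $\kappa\ge0$ define $f$ by
$(\mathcal Af)(x)=4\delta\,\vartheta(\delta x)\cos\kappa x$. Then
\[
  F(k^2)=\hat\vartheta\Big(\frac{k-\kappa}\delta\Big)
        +\hat\vartheta\Big(\frac{k+\kappa}\delta\Big).
\]
For fixed $\delta$, the norm of $f$ is bounded in $\kappa$.
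Taking $\delta=1$ in \eqref{frame}, we see that
\begin{equation}\label{bounded}
  \sup_{\kappa\geq0}\nu\big([\kappa,\kappa+1]\big)<\infty .
\end{equation}

Now fix $\delta$ and let $\kappa\to\infty$.
Then $\mathcal Af\to0$ weakly in a fixed space $L^2(0,\ell)$.
By compactness $\|f-\mathcal Af\|\to0$, and so
$\|f\|^2\to4\delta\|\vartheta\|_{L^2(\R)}^2$.
The negative half-axis contributes $o(1)$ to \eqref{frame}, by the first claim
and dominated convergence. So does the second term of $F(k^2)$,
by \eqref{bounded}.
Hence all limit points, as $\kappa\to\infty$, of
\begin{equation}\label{bump}
  \int\hat\vartheta\Big(\frac{k-\kappa}\delta\Big)^2\dd\nu(k)
\end{equation}
lie in $[\gamma_-\delta,\gamma_+\delta]$, where
$\gamma_\pm:=4\theta_\pm\|\vartheta\|_{L^2(\R)}^2$.
In particular $\limsup\nu([\kappa-\delta,\kappa+\delta])\le\gamma_+\delta$,
which gives the upper bound.

Split the set $\{|k-\kappa|\ge L\delta\}$ into intervals of length $\delta$.
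By the upper bound, with \eqref{bounded} providing domination, the upper limit
of its contribution to \eqref{bump} is at most
\[
  2\gamma_+\delta\sum_{j\ge L}\,\sup_{|s|\ge j}\hat\vartheta(s)^2 .
\]
This is less than $\gamma_-\delta/2$ for an integer $L$ independent of $\delta$.
Thus
\[
  \liminf_{\kappa\to\infty}\nu\big((\kappa-L\delta,\kappa+L\delta)\big)
  \ge\frac{\gamma_-\delta}{2\|\hat\vartheta\|_\infty^2},
\]
and the lower bound follows on renaming $2L\delta$ as $\delta$.
\end{proof}

The next lemma is the main step. It changes $\nu$ only by a bounded density,
although $\nu$ may be singular.

\begin{lemma}\label{lem.weight}
There is a Borel function $g$ on $[0,\infty)$, lying between two positive
constants, such that the distribution
\[
  \Phi_+(t):=\int_{[0,\infty)}\cos kt\,\Big(g\,\dd\nu-\frac2\pi\,\dd k\Big)
\]
is a smooth function on $\R$.
\end{lemma}

\begin{proof}
Choose $\delta_n\in(0,1]$ tending to zero so slowly that
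$k(\delta_n)\le2^{n-1}$ for all $n\ge n_0$.
Fix such an $n$ and divide $[2^{n-1},\infty)$ into half-open intervals $\Delta$
of length $\delta_n$.
For a bounded real function $u$ on $\R$ define the signed measure
\[
  D_nu:=\sum_\Delta\one_\Delta
  \Big(\frac{\int_\Delta u\,\dd k}{\nu(\Delta)}\,\dd\nu-u\,\dd k\Big).
\]
Let $\chi$ be a real Schwartz function whose Fourier transform equals $1$ on
$[-1,1]$. Put $t_n:=(3\delta_n\|\chi'\|_{L^1})^{-1}$ and
$\chi_n(k):=t_n\chi(t_nk)$. Note that $t_n\to\infty$.
Each term of $D_nu$ has mass zero and total variation at most
$2\delta_n\|u\|_\infty$.
Summing the oscillations of $\chi_n$ over the intervals, we get
\[
  \|\chi_n*D_nu\|_\infty\le\delta_n\|\chi_n'\|_{L^1}\|u\|_\infty
  =\tfrac13\|u\|_\infty .
\]
The Neumann series thus gives a solution of $u_n+\chi_n*D_nu_n=2/\pi$ with
$1/\pi\le u_n\le3/\pi$.
Let $g_n:=\nu(\Delta)^{-1}\int_\Delta u_n\,\dd k$ on each $\Delta$.
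By Lemma~\ref{lem.density}, $1/(\pi m_2)\le g_n\le3/(\pi m_1)$.
The measure
\[
  e_n:=D_nu_n-(\chi_n*D_nu_n)\,\dd k=D_nu_n+(u_n-2/\pi)\,\dd k
\]
has three properties.
It equals $g_n\,\dd\nu-\frac2\pi\dd k$ on $[2^{n-1},\infty)$.
Its Fourier transform vanishes on $(-t_n,t_n)$.
Its total variation on unit intervals is bounded, uniformly in $n$.

Take $0\le p\in C_c^\infty(\frac12,2)$ with
$\sum_{n\in\mathbb Z}p(2^{-n}k)=1$ for $k>0$, write $p_n(k):=p(2^{-n}k)$,
and define
\[
  g:=\sum_{n\ge n_0}p_ng_n+\Big(1-\sum_{n\ge n_0}p_n\Big).
\]
This function lies between two positive constants.
The measure $g\,\dd\nu-\frac2\pi\dd k$ on $[0,\infty)$ is the sum of
$\sum_{n\ge n_0}p_ne_n$ and a compactly supported measure.
The latter contributes a smooth function to $\Phi_+$.

Let $|t|\le t_n-1$. Then the Fourier transform of $e^{\ii kt}e_n$ vanishes on
$(-1,1)$.
For $l\ge2$ let $q_l$ be a function whose Fourier transform is smooth and equal
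to $(\ii s)^{-l}$ for $|s|\ge\frac12$.
It is bounded and rapidly decreasing.
Hence $e^{\ii kt}e_n$ is the $l$th derivative of $q_l*(e^{\ii kt}e_n)$,
a function bounded uniformly in $n$ and $t$.
Integrating by parts, we obtain for all $j\ge0$
\[
  \Big|\int k^jp_n(k)e^{\ii kt}\,\dd e_n(k)\Big|
  \le C_l\,\big\|(k^jp_n)^{(l)}\big\|_{L^1}\le C_{j,l}\,2^{n(j+1-l)} .
\]
Since $l$ is arbitrary and $t_n\to\infty$, the series
$\sum_n\int\cos kt\,p_n\,\dd e_n$ converges locally uniformly together with all
its derivatives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.half}]
Put $\tilde g(\lambda):=g(\sqrt\lambda)$ for $\lambda\ge0$ and
$\tilde g(\lambda):=1$ for $\lambda<0$.
Then $\Theta:=\Theta_0\,\tilde g(H)$ is again a metric, and
$\langle f,\Theta f\rangle=\int|F|^2\tilde g\,\dd\mu$ for $f\in L^2_c$ by
Lemma~\ref{lem.mu}. The function
\[
  \Phi(t):=\Phi_+(t)+\int_{\lambda<0}\cosh\big(t\sqrt{|\lambda|}\big)\,\dd\mu
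\]
is real, even and smooth by Lemmas~\ref{lem.density} and~\ref{lem.weight}.
Let $\Gamma$ be as in Proposition~\ref{prop.known}(iv).
Plancherel's theorem for the cosine transform and the product formula for
cosines give
\begin{equation}\label{GLform}
  \langle f,\Theta f\rangle
  =\langle\mathcal Af,(I+\Gamma)\mathcal Af\rangle
\end{equation}
when $\mathcal Af\in C_c^\infty(0,\infty)$.
By continuity on each $L^2(0,\ell)$, this holds for all $f\in L^2_c$.
In particular $I+\Gamma$ is positive definite on each $L^2(0,\ell)$.

Let $B$, $W$ and $\tilde c$ be given by Proposition~\ref{prop.known}(iv), and
let $\mathcal B$ be formed from $B$ as $\mathcal A$ was formed from $A$.
Then $\mathcal B^*(I+\Gamma)\mathcal B=I$ on each $L^2(0,\ell)$.
Define $\Omega:=\mathcal B^{-1}\mathcal A$ on $L^2_c$.
It has the asserted form with a continuous kernel, and it maps every
$L^2(0,\ell)$ onto itself.
By \eqref{GLform}, $\|\Omega f\|^2=\langle f,\Theta f\rangle$.
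So $\Omega$ extends to a triangular operator with $\Omega^*\Omega=\Theta$, and
$h=\Omega H\Omega^{-1}$ is self-adjoint.

By construction, the transform of $\Omega f$ for the pair $(W,\tilde c)$ equals
the transform of $f$ for $(V,c)$.
Let $\tilde\psi\in L^2_c$ be of class $W^{2,2}$ with
$\tilde\psi'(0)+\tilde c\,\tilde\psi(0)=0$, and let $\Psi$ be its transform for
$(W,\tilde c)$.
Then $f:=\Omega^{-1}(-\tilde\psi''+W\tilde\psi)$ has transform
$\lambda\Psi(\lambda)$, which vanishes at $\lambda=0$.
By \eqref{directing}, $f=H\psi$ with $\psi\in\Dom(H)\cap L^2_c$.
The transform of $\psi$ is $\Psi$, so $\Omega\psi=\tilde\psi$ and
$h\tilde\psi=-\tilde\psi''+W\tilde\psi$.
Thus $h$ is a self-adjoint extension of the operator $-\dd^2/\dd x^2+W$ defined
on such functions $\tilde\psi$, as claimed.
\end{proof}

\begin{corollary}
Under the hypothesis of Theorem~\ref{thm.half}, let $\tilde\varphi$ be the
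solution corresponding to $(W,\tilde c)$.
Then the integrals
\[
  \int_0^\ell|\varphi(x,z)|^2\,\dd x,\qquad
  \int_0^\ell|\tilde\varphi(x,z)|^2\,\dd x,\qquad
  \int_0^\ell|\varphi(x,\bar z)|^2\,\dd x
\]
are comparable, uniformly in $\ell>0$ and $z\in\C$.
\end{corollary}

\begin{proof}
The first two are the squared norms of the functional $f\mapsto F(z)$ on
$L^2(0,\ell)$, for the equivalent norms $\|f\|$ and $\|\Omega f\|$.
The second is unchanged under $z\mapsto\bar z$, since $W$ and $\tilde c$ are
real.
\end{proof}

%======================================================================
\section{Closed formulae and counterexamples}\label{sec.examples}
%======================================================================

\subsection{The $\mathcal{PT}$-symmetric Robin model}

Let $H=-\dd^2/\dd x^2$ on $(-a,a)$ with
$\psi'(\pm a)+\ii\alpha\psi(\pm a)=0$ and $0<\alpha<\pi/(2a)$.
The metric associated in \cite[Sec.~4.3]{KSZ} with the $\mathcal C$ operator is
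the identity plus the integral operator with kernel
\begin{equation}\label{Ckernel}
  \alpha\,e^{\ii\alpha(x-y)}\big[\tan(\alpha a)-\ii\sgn(y-x)\big].
\end{equation}

\begin{proposition}
A triangular factor of this metric is
\[
  (\Omega\psi)(x)=\psi(x)
  -\frac{\ii\alpha}{\cos\alpha x}\int_x^ae^{-\ii\alpha y}\psi(y)\,\dd y,
\]
and $\Omega H\Omega^{-1}$ is the P\"oschl--Teller operator
\[
  h=-\frac{\dd^2}{\dd x^2}+\frac{2\alpha^2}{\cos^2\alpha x},\qquad
  f'(\pm a)=\pm\alpha\tan(\alpha a)\,f(\pm a).
\]
\end{proposition}

\begin{proof}
For $x<y$ the kernel of $\Omega^*\Omega-I$ is
\[
  -\frac{\ii\alpha\,e^{-\ii\alpha y}}{\cos\alpha x}
  +\alpha\,e^{\ii\alpha(x-y)}\big(\tan\alpha x+\tan\alpha a\big),
\]
which equals \eqref{Ckernel}.
Let $\psi\in\Dom(H)$ and $f=\Omega\psi$. Then
$f'-\alpha\tan(\alpha x)f=\psi'+\ii\alpha\psi$, so $f\in\Dom(h)$.
Differentiating this identity, and integrating by parts twice in
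$\Omega\psi''$, we find that $hf$ and $\Omega H\psi$ both equal
\[
  -\psi''-\alpha(\ii+\tan\alpha x)\psi'
  -\ii\alpha^2\tan(\alpha x)\psi+\alpha^2f .
\]
So $\Omega H\Omega^{-1}\subset h$, and both operators are self-adjoint.
\end{proof}

\subsection{The Volterra part need not be compact}

Let $V=0$ on the half-line, with $\Re c<0$ and $\Im c\neq0$ in \eqref{robin}.
This is the even part of the complex delta potential studied
in \cite{MostafazadehDelta}. Put $\tilde c:=\Re c$ and
\[
  (\Omega\psi)(x):=\psi(x)
  -(c-\tilde c)\int_x^\infty e^{\tilde c(y-x)}\psi(y)\,\dd y .
\]
This operator is bounded, and its inverse is obtained by exchanging $c$ and
$\tilde c$. It commutes with differentiation, and
$(\Omega\psi)'+\tilde c\,\Omega\psi=\psi'+c\psi$.
So $\Omega H\Omega^{-1}$ is the Laplacian with the real Robin constant
$\tilde c<0$, which is absolutely continuous.

\begin{proposition}
This operator $H$ has no metric for which $\Theta-I$ is compact.
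\end{proposition}

\begin{proof}
Let $\psi\in\Dom(H)$ with $\psi(0)\ne0$, and $\psi_t:=e^{-\ii tH}\psi$.
Then $\langle\psi_t,\Theta\psi_t\rangle$ is constant and $\psi_t\to0$ weakly as
$t\to\pm\infty$.
If $\Theta-I$ were compact, $\|\psi_t\|^2$ would have the same limit at both
ends. But its derivative $-2\Im c\,|\psi_t(0)|^2$ has constant sign and is
non-zero at $t=0$.
\end{proof}

\subsection{An oscillator on the whole line}

Let $H_0:=-\dd^2/\dd x^2+x^2$ on $\R$ and
$H:=H_0+\ii\varepsilon\sgn x$ with $0<\varepsilon<1$.
The spectrum of $H$ consists of one simple eigenvalue in each disc
$|z-(2n+1)|\le\varepsilon$, and the eigenfunctions form an unconditional basis
\cite{AdduciMityagin}.
By $\mathcal{PT}$-symmetry the eigenvalues are real.
So $H$ has a metric and Theorem~\ref{thm.main} applies.
Nevertheless, the structure found in \cite{KSZ} and in
Theorem~\ref{thm.half} is lost.

\begin{proposition}\label{prop.osc}
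This operator $H$ has no metric for which the compression of $\Theta-I$ to
$L^2(-1,1)$ is compact.
\end{proposition}

\begin{proof}
Let $U_t:=e^{-\ii tH_0}$ and $p:=-\ii\,\dd/\dd x$.
From $U_t^*xU_t=x\cos2t+p\sin2t$ we get
\[
  e^{-\ii kx}\,U_t^*\sgn(x)\,U_t\,e^{\ii kx}=U_t^*\sgn(x+k\sin2t)\,U_t .
\]
For $0<t<\pi/2$ this tends strongly to $I$ as $k\to+\infty$.
By dominated convergence in the Dyson series,
$e^{-\ii kx}U_{\pi/2}^*e^{-\ii\pi H/2}e^{\ii kx}\to e^{\varepsilon\pi/2}I$
strongly.
Also $U_{\pi/2}=-\ii\mathcal P$, where $(\mathcal Pf)(x)=f(-x)$.
Let $f\in L^2(-1,1)$ have norm one and put $f_k:=e^{\ii kx}f$. Then
\[
  \big\|e^{-\ii\pi H/2}f_k+\ii\,e^{\varepsilon\pi/2}\mathcal Pf_k\big\|\to0 .
\]
Both $f_k$ and $\mathcal Pf_k$ tend weakly to zero in $L^2(-1,1)$.
If the compression were compact, their $\Theta$-norms would tend to $1$.
Since $e^{-\ii tH}$ preserves the $\Theta$-norm, we would get
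$e^{\varepsilon\pi/2}=1$.
\end{proof}

%======================================================================
\section{Two dimensions}\label{sec.sphere}
%======================================================================

Locality of the Hermitian counterpart is a one-dimensional phenomenon.
This is shown by a rigid rotor in an imaginary field.
Let $(\theta,\phi)$ be the polar coordinates on the unit sphere.

\begin{theorem}\label{thm.sphere}
The operator $H=-\Delta+\frac\ii3\cos\theta$ on $L^2(\mathbb S^2)$ is similar
to a self-adjoint operator.
It is not similar to any operator $-\Delta_g+W$ with a smooth real potential on
a closed Riemannian manifold.
The same holds for compact manifolds with boundary, with the Dirichlet condition
or a smooth real Robin condition on the whole boundary.
\end{theorem}

\begin{proof}
Let $P_l^0$ and $P_l$ be the Riesz projections of $-\Delta$ and $H$ for the
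circle with centre $l(l+1)$ and radius $r_l:=\max\{l,1\}$.
These circles enclose disjoint open discs, and each has distance at least $r_l$
from $\sigma(-\Delta)$. The Neumann series gives
\[
  \|P_l-P_l^0\|\le\frac{1/3}{r_l-1/3}\le\frac12 .
\]
These bounds are square summable, so
$S:=\sum_lP_lP_l^0=I+\sum_l(P_l-P_l^0)P_l^0$ is the identity plus a compact
operator.
If $Sf=0$, then $P_lP_l^0f=P_lSf=0$, and hence $P_l^0f=0$, for all $l$.
So $S$ is boundedly invertible.

For $|m|\le l$, the projection $P_l$ has rank one on the functions proportional
to $e^{\ii m\phi}$.
Thus $S$ maps the spherical harmonic $Y_{lm}$ to an eigenfunction of $H$.
Its eigenvalue is real, because the antilinear map
$f(\theta,\phi)\mapsto\overline{f(\pi-\theta,-\phi)}$ commutes with $H$ and
preserves this sector.
So $S^{-1}HS$ extends a real diagonal operator in the basis $Y_{lm}$.
The two coincide, having a common point in their resolvent sets.

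Similar operators have the same heat trace. On a closed surface with Gauss
curvature $\mathsf K$ and with a smooth, possibly complex, potential $W$,
this trace is $(4\pi t)^{-1}\big(a_0+a_1t+a_2t^2+O(t^3)\big)$
\cite[Ch.~3]{Gilkey}. Here $a_0$ is the area and
\[
  a_1=-\int\Big(W-\frac{\mathsf K}3\Big),\qquad
  a_2=\int\Big[\frac12\Big(W-\frac{\mathsf K}3\Big)^2
      +\frac{\mathsf K^2}{90}\Big].
\]
A manifold carrying an operator similar to $H$ must be two-dimensional, by the
leading term. It has no boundary, since that would produce a term of order
$t^{-1/2}$ proportional to its length.
For real $W$ the Schwarz inequality gives $2a_0a_2\ge a_1^2$.
For $H$, however, $a_0=4\pi$, $a_1=4\pi/3$ and
$a_2=4\pi\big(\frac1{15}-\frac1{54}\big)$, so that
$2a_0a_2-a_1^2=16\pi^2\big(\frac1{45}-\frac1{27}\big)<0$.
\end{proof}

%======================================================================
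\section{Conclusions}\label{sec.end}
%======================================================================

A semibounded quasi-Hermitian Schr\"odinger operator in one dimension,
with any of its metrics, is a real Sturm--Liouville operator written in other
variables.
The non-locality of $h$ met in explicit computations comes from the choice of
the factor $\Omega$. With the triangular factor, $\Omega^{-1}x\,\Omega$ is a
position observable for which the Hamiltonian is local.
On the half-line the metric can moreover be chosen so that the transformation
is locally a Hilbert--Schmidt perturbation of the identity and the new potential
is smooth.
Together with the counterexamples of Section~\ref{sec.examples}, this answers
the question of \cite{KSZ} about continuous spectrum in one dimension.
On the sphere, complex potentials produce real spectra that no smooth real
potential has.

Several things are not proved here.
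We assume that a bounded metric with bounded inverse exists, and we give no
sufficient condition for this.
On the whole line we do not know whether the metric can always be chosen so that
$w$ is smooth, which would make \eqref{h.intro} a Schr\"odinger operator with a
classical potential. Proposition~\ref{prop.osc} shows that such a metric could
not in general be locally close to the identity.
We also do not know whether Theorem~\ref{thm.main} has a version for spectra
unbounded from below.
In higher dimensions our result is only negative. It remains open whether, for
instance, a quasi-Hermitian waveguide always has a Hermitian counterpart that is
a differential operator in the longitudinal variable.

\end{document}
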